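\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{nothing}[theorem]{}

\newcommand{\qed}{\nobreak\hfill$\square$}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\qed\bigskip}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\dia}{\mathrm{diag}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Tbar}{\overline{T}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{A ghost map for perfect $p$-permutation bimodules\\ of blocks with cyclic defect groups\footnote{{\bf MR Subject Classification:} 20C20, 19A22. {\bf Keywords:} $p$-permutation bimodules; cyclic blocks; Brauer construction; idempotents.}}
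\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Let $B$ be a block with a cyclic defect group of order $p^n$. We embed the ring $T^\Delta(B,B)$ of perfect $p$-permutation bimodules, with $p$-power index, into the product of an integral matrix ring and $n$ integral group rings. This gives short proofs of the theorems of Boltje and Monteiro on the idempotents of $T^\Delta(B,B)$ and on its scalar extensions to fields. The proofs use neither Rouquier's derived equivalence nor a multiplication table. We also correct the criterion for semisimplicity in one case.
\end{abstract}


\section{Introduction}\label{sec intro}

We fix a finite group $G$ and a field $F$ of characteristic $p>0$ which contains a primitive $|G|_{p'}$-th root of unity.

\smallskip
For a block algebra $B$ of $FG$, let $T^\Delta(B,B)$ be the Grothendieck ring, with respect to $\oplus$ and $\otimes_B$, of the $p$-permutation $(B,B)$-bimodules that are {\em perfect}, i.e., projective as left and as right modules. The indecomposable ones whose vertices have order at most $p^i$ span an ideal $T^\Delta_{\le i}(B,B)$. For $i=0$ this is the ideal $Pr(B,B)$ of projective bimodules. Prompted by a question of Th\'evenaz, Boltje and Monteiro \cite{BM} studied how the identity $[B]$ splits into orthogonal idempotents. Their main results, Theorems~C and~D below, settle this for blocks with cyclic defect groups and determine the algebra $kT^\Delta(B,B):=k\otimes_\ZZ T^\Delta(B,B)$ for fields $k$ of characteristic different from $p$. We derive both results from an embedding and a congruence.

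\smallskip
In the four theorems that follow, $B$ has a cyclic defect group $D$ of order $p^n>1$ and inertial quotient $E\le\Aut(D)$, so that $B$ has $l:=|E|$ simple modules. (For $D=1$ one has $T^\Delta(B,B)=Pr(B,B)\cong\ZZ$ and there is nothing to prove.) Let $D_i\le D$ be the subgroup of order $p^i$. For $1\le i\le n$, restriction embeds $E$ into $\Aut(D_i)$, and we identify $E$ with its image. We set
\begin{equation*}
  \hat E:=\Hom(E,F^\times)\,,\quad A_i:=\Aut(D_i)/E\times\hat E\,,\quad R_i:=\ZZ[A_i]\,,\quad\text{and}\quad R_0:=\Mat_l(\ZZ)\,.
\end{equation*}

\medskip\noindent
{\bf Theorem A}\quad {\it There is an injective unital ring homomorphism
\begin{equation*}
  \phi=(\phi_0,\ldots,\phi_n)\colon T^\Delta(B,B)\to R_0\times R_1\times\cdots\times R_n
\end{equation*}
such that, for $0\le i\le n$, the ideal $T^\Delta_{\le i}(B,B)$ is the preimage of $R_0\times\cdots\times R_i$, and its image has finite $p$-power index in $R_0\times\cdots\times R_i$.}

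\bigskip\noindent
The components of $\phi$ are tied together as follows.

\bigskip\noindent
{\bf Theorem B}\quad {\it Let $x\in T^\Delta(B,B)$ and $i,j\in\{0,\ldots,n\}$. If $\phi_i(x)=s\cdot 1$ and $\phi_j(x)=t\cdot 1$ with $s,t\in\ZZ$, then $s\equiv t \pmod p$.}

\bigskip\noindent
Given these, the two theorems of Boltje and Monteiro become linear algebra. They carry the same letters in \cite{BM}.

\bigskip\noindent
{\bf Theorem C}\quad {\it {\rm (a)} The ring $T^\Delta(B,B)/Pr(B,B)$ is commutative and has no idempotents other than $0$ and $1$.

{\rm (b)} A set of non-zero pairwise orthogonal idempotents of $T^\Delta(B,B)$ has at most $l$ elements, and at most one of them lies outside $Pr(B,B)$.

{\rm (c)} The identity $[B]$ is a sum of $l$ pairwise orthogonal primitive idempotents of $T^\Delta(B,B)$.

{\rm (d)} The ring $T^\Delta(B,B)$ has no central idempotents other than $0$ and $1$.}

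\bigskip\noindent
{\bf Theorem D}\quad {\it Let $k$ be a field.

{\rm (a)} Suppose that the characteristic of $k$ is not $p$. Then each ideal $kT^\Delta_{\le i}(B,B)$, $0\le i\le n$, has an identity element $e_i$. The elements $e_0,e_1-e_0,\ldots,e_n-e_{n-1}$ are pairwise orthogonal central idempotents of $kT^\Delta(B,B)$ with sum $e_n=1$. As $k$-algebras, $kT^\Delta(B,B)e_0\cong\Mat_{|E|}(k)$ and $kT^\Delta(B,B)(e_i-e_{i-1})\cong k[A_i]$ for $1\le i\le n$. Hence
\begin{equation}\label{eqn decomposition}
  kT^\Delta(B,B)\cong \Mat_{|E|}(k)\times\prod_{i=1}^n k[\Aut(D_i)/E\times\Hom(E,F^\times)]\,.
\end{equation}

{\rm (b)} In any characteristic, $kT^\Delta(B,B)$ is semisimple if and only if $|D|\cdot|\Aut(D)|$ is invertible in $k$.}

\bigskip\noindent
In \cite{BM}, Part~(b) is stated without the factor $|D|$. The two conditions differ only when $|D|=p=\mathrm{char}(k)$, and in that case the factor is needed, see Remark~\ref{rem final}(a).

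\medskip
The proof in \cite{BM} first replaces $B$ by $F[D\rtimes E]$, by means of Rouquier's splendid Rickard equivalence \cite{Ro} and the structure theorem for blocks with normal defect group. It then constructs all indecomposable bimodules, computes their products with Bouc's tensor product formula, and reads the theorems off the resulting table. Here we stay with $B$ and define $\phi_i$ as the action of $T^\Delta(B,B)$ on a free $R_i$-module of rank one, so that multiplicativity is automatic. The index is controlled by an adjunction and by the fact that Cartan determinants are powers of $p$. From the theory of cyclic blocks we need only the classical facts listed in \ref{noth cyclic}.

Several ideas come from earlier work. Factoring out what comes from smaller groups, and placing a bilinear form on the quotient, is a technique of Bouc for biset functors, see \cite{BST}. The map $\phi$ is modelled on the ghost maps of Boltje and Danz \cite{BD} for double Burnside rings. The group $A_i$ is familiar from Picard groups of blocks \cite{BKL} and from the essential algebras of Bouc and Y\i lmaz \cite{BY24}. If $k$ is algebraically closed of characteristic $0$, then (\ref{eqn decomposition}) can also be obtained from Y\i lmaz \cite[Theorem~3.1]{Yi}, who combines the same local facts with the semisimplicity theorem and multiplicity formula of \cite{BY22}.

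\medskip
Section~\ref{sec bimodules} contains two lemmas on bimodules for arbitrary blocks. In Section~\ref{sec count} we count indecomposable bimodules in the cyclic case. Theorems~A and~B are proved in Section~\ref{sec AB}, and Theorems~C and~D in Section~\ref{sec CD}. No result of \cite{BM} is used.

\bigskip\noindent
{\bf Notation and Convention}\quad Groups are finite and modules are finitely generated. An $(FG,FH)$-bimodule is regarded as an $F[G\times H]$-module by $(g,h)m=gmh^{-1}$. {\em From now on, ``bimodule'' means ``perfect $p$-permutation bimodule''.} Equivalently, its indecomposable summands have trivial source and vertices of the form $\Delta(Q,\alpha,Q'):=\{(\alpha(y),y)\mid y\in Q'\}$, where $\alpha\colon Q'\to Q$ is an isomorphism between $p$-subgroups $Q'\le H$ and $Q\le G$. We write $M^*$ for the $F$-dual of $M$ and $E_{st}$ for the matrix units.


\section{Vertices and a bilinear form}\label{sec bimodules}

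\begin{nothing}\label{noth Broue}
Let $P$ be a $p$-subgroup of a group $\Gamma$. The Brauer construction of an $F\Gamma$-module $M$ is the $F[N_\Gamma(P)/P]$-module $M(P):=M^P/\sum_{Q<P}\Tr_Q^P(M^Q)$. For $p$-permutation modules $M$ and $N$ it has the following properties, see \cite{Br} or \cite[\S27]{Th}.

\smallskip
(a) One has $(F\Omega)(P)\cong F[\Omega^P]$ for every finite $\Gamma$-set $\Omega$, and $\Hom_F(M,N)(P)\cong\Hom_F(M(P),N(P))$. If $z\in Z(F\Gamma)$ is an idempotent then $(zM)(P)=\br_P(z)M(P)$, where $\br_P$ is the Brauer homomorphism.

\smallskip
(b) If $M$ is indecomposable then $M(P)\ne0$ if and only if $P$ lies in a vertex of $M$. The map $M\mapsto M(P)$ is a bijection, on isomorphism classes, from the indecomposable $p$-permutation modules with vertex $P$ to the projective indecomposable $F[N_\Gamma(P)/P]$-modules.

\smallskip
Our field splits all subquotients of $G\times G$. So, by (b), extending scalars to an algebraic closure of $F$ changes neither $T^\Delta(B,B)$ nor the ideals $T^\Delta_{\le i}(B,B)$. It does not change $D$, $E$ or $\hat E$ either. {\em We therefore assume that $F$ is algebraically closed.}
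\end{nothing}

We say that a bimodule has {\em level $\le i$} if the vertices of its indecomposable summands have order at most $p^i$. The first lemma is well known, cf.~\cite[Section~2]{KL}.

\begin{lemma}\label{lem level}
If $M$ is an $(FG,FH)$-bimodule and $N$ is an $(FH,FK)$-bimodule, then $M\otimes_{FH}N$ is again a bimodule in our sense. It has level $\le i$ as soon as $M$ or $N$ has.
\end{lemma}

\begin{proof}
The bimodules of level $\le i$ are the direct summands of the modules $F\Omega$, where $\Omega$ is a finite biset, free on each side, whose point stabilizers are $p$-groups of order at most $p^i$. So we may assume that $M=F\Omega$ and $N=F\Omega'$, and then $M\otimes_{FH}N\cong F[\Omega\times_H\Omega']$. If $(g,k)$ fixes the class of $(\omega,\omega')$, then $g\omega=\omega h$ and $h\omega'=\omega'k$ for some $h\in H$. By freeness, each of $g,h,k$ determines the other two. Hence $\Omega\times_H\Omega'$ is free on each side, and the stabilizer of this class embeds into the stabilizers of both $\omega$ and $\omega'$.
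\end{proof}

Let $B$ and $B'$ be block algebras of $FG$ and $FH$. We define $T^\Delta(B,B')$ and $T^\Delta_{\le i}(B,B')$ as in the case $B=B'$. Fix $i\ge1$ and set
\begin{equation*}
  \Tbar_i(B,B'):=T^\Delta_{\le i}(B,B')/T^\Delta_{\le i-1}(B,B')\,.
\end{equation*}
The indecomposable $(B,B')$-bimodules with vertices of order $p^i$ form the {\em standard basis} of this free abelian group. For bimodules $M$ and $N$ of level $\le i$, let $\langle M,N\rangle$ be the dimension of $\Hom_{F[G\times H]}(M,N)$ modulo the maps that factor through a bimodule of level $\le i-1$. This defines a $\ZZ$-bilinear form on $\Tbar_i(B,B')$.

\begin{lemma}\label{lem form}
{\rm (a)} Let $U$, $M$ and $N$ be bimodules of level $\le i$ for $(FG,FH)$, $(FH,FK)$ and $(FG,FK)$, respectively. Then $\langle U\otimes_{FH}M,N\rangle=\langle M,U^*\otimes_{FG}N\rangle$.

\smallskip
{\rm (b)} The Gram determinant of the standard basis of $\Tbar_i(B,B')$ is a power of $p$.
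\end{lemma}

\begin{proof}
(a) Since $U$ is projective over the symmetric algebra $FG$, the right adjoint $\Hom_{FG}(U,-)$ of $U\otimes_{FH}-$ is isomorphic to $U^*\otimes_{FG}-$. If a map on one side of the adjunction factors through $Z$, then the corresponding map on the other side factors through $U^*\otimes_{FG}Z$ or $U\otimes_{FH}Z$, respectively. Now apply Lemma~\ref{lem level}.

\smallskip
(b) Set $\Gamma:=G\times H$. Let $Q$ run through the $p$-subgroups of $\Gamma$ of order less than $p^i$, and let $P$ run through those of order $p^i$, up to conjugacy. For every $F\Gamma$-module $V$, the maps $V^\Gamma\to V(P)$ induce, by the Mackey formula, a natural map
\begin{equation}\label{eqn Brauer}
  V^\Gamma\Big/\sum_Q\Tr_Q^\Gamma(V^Q)\longrightarrow\bigoplus_P V(P)^{N_\Gamma(P)}\,.
\end{equation}
Let $V=F[\Gamma/S]$ with a $p$-subgroup $S$. If $|S|<p^i$, both sides vanish. If $|S|=p^i$, both sides are one-dimensional, spanned by the image of the sum of all cosets. So (\ref{eqn Brauer}) is bijective for all direct summands of direct sums of such modules. This includes $V=\Hom_F(M,N)$ for bimodules $M,N$ of level $\le i$.

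For this $V$, a map in $\Tr_Q^\Gamma(V^Q)$ factors through the bimodule $\Ind_Q^\Gamma\Res^\Gamma_Q M$, which has level $\le i-1$. Conversely, by Higman's criterion, a map that factors through a bimodule of level $\le i-1$ lies in $\sum_Q\Tr_Q^\Gamma(V^Q)$. With \ref{noth Broue}(a) we obtain
\begin{equation*}
  \langle M,N\rangle=\sum_P\dim_F\Hom_{F[N_\Gamma(P)/P]}(M(P),N(P))\,.
\end{equation*}
By \ref{noth Broue}, the Gram matrix is therefore a direct sum of Cartan matrices of blocks of the groups $N_\Gamma(P)/P$. By Brauer's theorem, the determinant of each of these is a power of $p$.
\end{proof}


\section{Counting bimodules for blocks with cyclic defect groups}\label{sec count}

From now on, $B$, $D$, $E$ and $l$ are as in Theorems~A--D.

\begin{nothing}\label{noth cyclic}
Let $(D,b_n)$ be a maximal $B$-Brauer pair, so that $E=N_G(D,b_n)/C_G(D)$. This group is cyclic of order dividing $p-1$. Every $B$-Brauer pair is conjugate to one of the pairs $(D_i,b_i)\le(D,b_n)$. We use two classical facts from the theory of cyclic blocks, see \cite{Da} and \cite[Chapter~11]{Li}, in particular Theorems~11.1.3 and~11.2.1 there.

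\smallskip
(a) For $1\le i\le n$, the block $FC_G(D_i)b_i$ has a unique simple module $V_i$, and the group of automorphisms of $D_i$ induced by $N_G(D_i,b_i)$ is $E$.

\smallskip
(b) The block $B$ has $l=|E|$ simple modules, and its Cartan matrix $C=(c_{st})$ has the elementary divisors $1,\ldots,1,p^n$.
\end{nothing}

\begin{nothing}\label{noth twists}
Fix $i\in\{1,\ldots,n\}$ and set $L:=L_i:=D_i\rtimes E$. Since $C_L(D_i)=D_i$, the algebra $FL$ is a block with defect group $D_i$ and inertial quotient $E$. The abelian group $\Aut(D_i)\times\hat E$ acts on the algebra $FL$, with $\theta=(\beta,\lambda)$ acting by
\begin{equation*}
  y\rho\mapsto\lambda(\rho)\,\beta(y)\rho\qquad(y\in D_i,\ \rho\in E)\,.
\end{equation*}
Twisting the right action on $FL$ by $\theta$ gives a bimodule $FL_\theta$, since $D_i\times D_i$ still permutes the basis $L$. The subgroup $E\times1$ acts by inner automorphisms. Hence $\theta\mapsto[FL_\theta]$ induces a homomorphism from $A_i$ to the unit group of the ring $\Tbar_i(FL,FL)=T^\Delta(FL,FL)/T^\Delta_{\le i-1}(FL,FL)$. Through it, $A_i$ permutes the standard basis of $\Tbar_i(B,FL)$, by $M\mapsto M_\theta:=M\otimes_{FL}FL_\theta$.
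\end{nothing}

\begin{proposition}\label{prop count}
{\rm (a)} Every $(B,B)$-bimodule has level $\le n$, and $\Tbar_i(B,B)$ has rank $|A_i|$.

\smallskip
{\rm (b)} The group $A_i$ permutes the standard basis of $\Tbar_i(B,FL)$ regularly.

\smallskip
{\rm (c)} The homomorphism in \ref{noth twists} extends to a ring isomorphism $R_i\to\Tbar_i(FL,FL)$ which maps $A_i$ onto the standard basis.
\end{proposition}

\begin{proof}
Let $(H,B')$ be either $(G,B)$ or $(L,FL)$, let $b$ and $b'$ be the identity elements of $B$ and $B'$, and set $\Gamma:=G\times H$. For $P=\Delta(Q,\alpha,Q')$ we have $C_\Gamma(P)=C_G(Q)\times C_H(Q')$. By \ref{noth Broue}, sending $M$ to the head of $M(P)$ matches the indecomposable $(B,B')$-bimodules with vertex $P$ with the simple $FN_\Gamma(P)$-modules lying over some $FC_\Gamma(P)$-module $V\otimes W^*$, where $V$ is a simple $FC_G(Q)\br_Q(b)$-module and $W$ is a simple $FC_H(Q')\br_{Q'}(b')$-module. Such a $V$ exists only if $|Q|\le p^n$, which is the first claim of (a). By Clifford theory, the standard basis of $\Tbar_i(B,B')$ thus corresponds to the $\Gamma$-orbits of triples
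\begin{equation*}
  (P,\,V\otimes W^*,\,S)\,,
\end{equation*}
where $|P|=p^i$ and $S$ is a simple module, lying over $V\otimes W^*$, of the stabilizer $J$ of $(P,V\otimes W^*)$.

By \ref{noth cyclic}(a), applied to $B$ and to $B'$, we can conjugate so that $(Q,V)=(D_i,V_i)$ and $(Q',W)=(D_i,W_i)$, where $W_i:=V_i$ in the first case and $W_i:=F$ in the second. Then $\alpha$ is an arbitrary element of $\Aut(D_i)$. The stabilizers $I\le G$ and $I'\le H$ of these two pairs both induce the group $E$ on $D_i$; write $\bar g$ for the automorphism induced by $g$. The remaining freedom is conjugation by $(g,h)\in I\times I'$, which replaces $\alpha$ by $\bar g\alpha\bar h^{-1}$. Since $\Aut(D_i)$ is abelian, the orbits of the pairs $(P,V\otimes W^*)$ correspond to the cosets $\alpha E$, and
\begin{equation*}
  J=\{(g,h)\in I\times I'\mid\bar g=\bar h\}\,,\qquad J/C_\Gamma(P)\cong E\quad\text{via }(g,h)\mapsto\bar h\,.
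\end{equation*}
As $E$ is a cyclic $p'$-group, $V\otimes W^*$ extends to $J$, the modules $S$ are its extensions, and tensoring with the elements of $\hat E$ permutes them regularly. So in both cases the basis has $|\Aut(D_i)/E|\cdot|\hat E|=|A_i|$ elements. This proves (a).

Now let $B'=FL$. Twisting by $(\beta,1)$ is restriction along an automorphism of $\Gamma$ which is the identity on $G$. It keeps $V_i$ and $W_i$ and replaces $\alpha$ by $\alpha\beta$. Twisting by $(1,\lambda)$ is tensoring with the linear character $(g,h)\mapsto\lambda(\bar h)^{-1}$ of $\Gamma$. It keeps $(P,V\otimes W^*)$ and replaces $S$ by $\lambda^{-1}\otimes S$. Thus $A_i$ acts transitively on a set with $|A_i|$ elements, which proves (b). Part~(c) is (b) for the block $B=FL$, since $[FL]$ belongs to the standard basis.
\end{proof}


\section{Proofs of Theorems~A and B}\label{sec AB}

We abbreviate $T:=T^\Delta(B,B)$, $T_{\le i}:=T^\Delta_{\le i}(B,B)$ and $Pr:=T_{\le0}$. By Proposition~\ref{prop count}(a), $T=T_{\le n}$.

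\begin{nothing}\label{noth phi}
{\em The maps $\phi_i$.}\quad Let $P_1,\ldots,P_l$ be the projective indecomposable $B$-modules. The ring $T$ acts by tensor products on the Grothendieck group $X_0:=\bigoplus_s\ZZ[P_s]$ of projective $B$-modules. Let $\phi_0\colon T\to\Mat_l(\ZZ)$ be this representation. The ideal $Pr$ has as a basis the classes of the bimodules $P_{st}:=P_s\otimes_FP_t^*$. Since $\dim_F P_t^*\otimes_BP_r=c_{tr}$, we have
\begin{equation}\label{eqn projective}
  [P_{st}]\cdot[P_r]=c_{tr}[P_s]\,,\qquad\text{that is,}\qquad\phi_0([P_{st}])=E_{st}C\,.
\end{equation}
As $\det C=p^n$, it follows that $\phi_0$ maps $Pr$ isomorphically onto $R_0C$, and that $R_0C\supseteq p^nR_0$.

For $1\le i\le n$ set $X_i:=\Tbar_i(B,FL_i)$. Every $(B,FL_i)$-bimodule has level $\le i$, so $X_i$ is a quotient of $T^\Delta(B,FL_i)$. By Lemma~\ref{lem level}, tensor products give commuting actions of $T$ on the left and of $\Tbar_i(FL_i,FL_i)$ on the right of $X_i$. We identify the latter ring with $R_i$ by Proposition~\ref{prop count}(c). By Proposition~\ref{prop count}(b), $X_i$ is free of rank one over the commutative ring $R_i$. Hence each $x\in T$ acts on $X_i$ as multiplication by a unique element $\phi_i(x)\in R_i$, and $\phi_i\colon T\to R_i$ is a unital ring homomorphism. By Lemma~\ref{lem level}, it vanishes on $T_{\le i-1}$.
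\end{nothing}

\begin{proof} {\em of Theorem~A}.\quad
Let $1\le i\le n$. Choose a standard basis element $u=[U]$ of $X_i$ and set $w:=[U^*\otimes_BU]\in R_i$. The standard basis of $X_i$ is $\{ua\mid a\in A_i\}$, and Lemma~\ref{lem form}(a) gives
\begin{equation*}
  \langle ua,ua'\rangle=\langle a,wa'\rangle\qquad\text{for all }a,a'\in A_i\,.
\end{equation*}
So the Gram matrix of $X_i$ is the product of the Gram matrix of $R_i$ and the integral matrix of multiplication by $w$. By Lemma~\ref{lem form}(b), the determinant of the latter is a power of $p$. Hence $R_iw$ has finite $p$-power index in $R_i$.

For $a=[(FL_i)_\theta]\in A_i$, the element $x:=[U_\theta\otimes_{FL_i}U^*]$ lies in $T_{\le i}$, by Lemma~\ref{lem level}. It satisfies $xu=uaw$, that is, $\phi_i(x)=aw$. Therefore the image of the map
\begin{equation*}
  T_{\le i}/T_{\le i-1}\to R_i
\end{equation*}
induced by $\phi_i$ contains $R_iw$. Both groups are free abelian of rank $|A_i|$, by Proposition~\ref{prop count}(a). So the determinant of this map is a power of $p$, up to sign. By \ref{noth phi}, the same holds for $\phi_0\colon T_{\le0}\to R_0$.

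Since $\phi_i(T_{\le i-1})=0$ for all $i\ge 1$, the matrix of $\phi$ is block triangular, with the maps just considered as its diagonal blocks. All assertions of the theorem follow.
\end{proof}

\begin{proof} {\em of Theorem~B}.\quad
It suffices to find a non-zero $v\in X_0/pX_0$ such that, for every $i$, the equation $\phi_i(x)=s\cdot1$ implies $xv=sv$.

Let $\epsilon\in B^D$ be a source idempotent. As for any block, the integer $\dim_F(\epsilon B\epsilon)/|D|$ is prime to $p$, see \cite[\S44]{Th} or \cite[Section~6.15]{Li}. Let $v$ be the class of $B\epsilon$. If $v=0$, then $B\epsilon$ is a direct sum of $p$ copies of a projective module $N$. Since $\epsilon N$ is a free $FD$-module, $p|D|$ then divides $\dim_F\epsilon B\epsilon$. Thus $v\ne0$.

For $i=0$ the required implication is clear, so let $i\ge1$. Forgetting the right action gives a $T$-linear map
\begin{equation}\label{eqn forget}
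  T^\Delta(B,FL_i)\to X_0/pX_0\,.
\end{equation}
If $M$ has level $\le i-1$, then its restriction to $G\times D_i$ is relatively $(G\times D_{i-1})$-projective. By Green's indecomposability theorem it is induced from this normal subgroup of index $p$. As $1\times D_i$ centralizes $G\times 1$, the left $FG$-module $M$ is then a direct sum of $p$ isomorphic modules. Hence (\ref{eqn forget}) factors through $X_i$. Its image contains $v$, because $[B\epsilon\otimes_{FD_i}FL_i]$ is mapped to $|E|v$ and $p\nmid|E|$. If $\phi_i(x)=s\cdot1$, then $x$ acts as $s$ on $X_i$, and therefore on $v$.
\end{proof}


\section{Proofs of Theorems~C and D}\label{sec CD}

\begin{proof} {\em of Theorem~C}.\quad
For $i\ge1$, the only idempotents of $R_i=\ZZ[A_i]$ are $0$ and $1$. Indeed, the rank of multiplication by an idempotent equals its trace, which is $|A_i|$ times the coefficient of $1$. So the rank is $0$ or $|A_i|$.

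\smallskip
(a) By Theorem~A, $(\phi_1,\ldots,\phi_n)$ embeds $T/Pr$ into the commutative ring $R_1\times\cdots\times R_n$. The components of an idempotent of $T/Pr$ lie in $\{0,1\}$, and by Theorem~B they are all equal.

\smallskip
(b) Let $f\in T$ be an idempotent with $\phi_0(f)=0$. For $i\ge1$ we have $\phi_i(f)\in\{0,1\}$, so $\phi_i(f)=0$ by Theorem~B, and $f=0$ by Theorem~A. Thus $\phi_0$ maps non-zero pairwise orthogonal idempotents to non-zero pairwise orthogonal idempotents of $\Mat_l(\ZZ)$, and there are at most $l$ of them. The second assertion follows from (a).

\smallskip
(c) By \ref{noth cyclic}(b), $C=Y\dia(1,\ldots,1,p^n)Z$ with $Y,Z\in\GL_l(\ZZ)$. For $s<l$, the pairwise orthogonal idempotents $Z^{-1}E_{ss}Z=Z^{-1}E_{ss}Y^{-1}C$ lie in $R_0C$. Let $f_1,\ldots,f_{l-1}$ be their preimages under the isomorphism $\phi_0\colon Pr\to R_0C$, and set $f_l:=1-f_1-\cdots-f_{l-1}$. These are $l$ pairwise orthogonal idempotents with sum $1$. They are non-zero, since their images under $\phi_0$ have rank one. By (b), none of them can be decomposed further.

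\smallskip
(d) If $f$ is a central idempotent, then $\phi_0(f)$ commutes with $p^nR_0\subseteq\phi_0(T)$. So it is a scalar matrix, equal to $0$ or $1$. By the proof of (b), $f=0$ or $1-f=0$.
\end{proof}

\begin{proof} {\em of Theorem~D}.\quad
(a) Since $p$ is invertible in $k$, Theorem~A shows that $\phi$ induces a $k$-algebra isomorphism $kT\to kR_0\times\cdots\times kR_n$ which maps $kT_{\le i}$ onto $kR_0\times\cdots\times kR_i$. Let $e_i$ be the preimage of $(1,\ldots,1,0,\ldots,0)$, with $i+1$ entries equal to $1$. All assertions are now evident.

\smallskip
(b) If the characteristic of $k$ is not $p$, apply Maschke's theorem to (\ref{eqn decomposition}), noting that $|A_i|=|\Aut(D_i)|$ divides $|A_n|=|\Aut(D)|$. If it is $p$, then $C$ is singular over $k$, so $Cy=0$ for some non-zero $y\in k^l$. By (\ref{eqn projective}), the non-zero element $\sum_ry_r[P_{r1}]$ of $kPr$ is annihilated from the left by $kPr$. Thus the ideal $kPr$ has no identity element, and $kT$ is not semisimple.
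\end{proof}

\begin{remark}\label{rem final}
(a) The smallest example showing that the factor $|D|$ in Theorem~D(b) is needed is $B=FG$ with $|G|=p=2$. Here $T\cong\ZZ[x]/(x^2-2x)$, with $x=[FG\otimes_FFG]$. In characteristic $2$ the algebra $kT\cong k[x]/(x^2)$ is not semisimple, although $|\Aut(D)|=1$.

\smallskip
(b) The isomorphism $Pr\cong\Mat_l(\ZZ)C$ in \ref{noth phi}, a variant of the description in \cite[Section~3]{BM}, holds for every block with $l$ simple modules. It also yields the first two theorems of \cite{BM}. If $C$ has exactly $r$ elementary divisors equal to $1$, the construction in the proof of Theorem~C(c) gives $r$ non-zero pairwise orthogonal idempotents in $Pr$. There cannot be more, since an idempotent integral matrix keeps its rank modulo $p$, while $C$ has rank $r$ modulo $p$. If $p$ is invertible in $k$, then $kPr\cong\Mat_l(k)$, and the identity $e$ of this ideal is central, because $xe=exe=ex$ for all $x\in kT$.
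\end{remark}


\end{document}
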